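\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ep}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\dens}{\operatorname{dens}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{A short proof of Hemke's theorems on the recurrence\\ of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider entire functions with finitely many singularities of the inverse, counted with multiplicity. Hemke showed that if all asymptotic values escape exponentially, then the Julia set has positive measure and the function is not recurrent. He also proved a converse when the singular orbits are simple. We give short proofs of these results, including the estimate for the measure of the Fatou set. The inductive construction of nested squares is replaced by one pointwise inequality, which shows that a weighted area is at least halved under pull-back.
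\end{abstract}

\section{Introduction}

The long-term behaviour of an entire function $f$ on its Fatou set $F(f)$ is described by a classification theorem. On the Julia set $J(f)$ one can hope for a description only up to sets of Lebesgue measure zero. A basic question is whether $f$ is \emph{recurrent}, that is, whether for each measurable set $E$ the orbit of almost every $z\in E$ contains infinitely many points of $E$.

The answer depends on the \emph{singular values}, by which we mean the critical values and the finite asymptotic values. Let $\PP(f)$ be the closure of the union of their orbits, with $\infty$ included, and let $\omega(z)$ be the set of limit points of the sequence $(f^n(z))$ on the sphere. Bock \cite{bock} proved that either $J(f)=\C$ and $f$ is recurrent, or $\omega(z)\subset\PP(f)$ for almost every $z\in J(f)$. The first case occurs for $2\pi i e^z$. The second occurs for $e^z$, by theorems of Lyubich \cite{lyubich} and Rees \cite{rees}; see \cite{uz} for other exponential maps.

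Hemke \cite{hemke} studied the functions
\begin{equation}\label{f}
f(z)=\int_0^z P(t)e^{Q(t)}\,dt+\mathrm{const},
\end{equation}
where $P\ne0$ and $Q$ are polynomials and $d:=\deg Q\ge1$. A point $z$ \emph{escapes} if $f^n(z)\to\infty$. It \emph{escapes exponentially} if, in addition, there is $\delta>0$ with $|f^{n+1}(z)|\ge\exp(|f^n(z)|^\delta)$ for all large $n$. Write $A$ for the set of finite asymptotic values and $O^+(A):=\bigcup_{n\ge0}f^n(A)$. The following are Theorems 1.2, 1.3 and 1.5 of \cite{hemke}.

\begin{thm}[Hemke]\label{main}
Let $f$ be given by \eqref{f}, and let every point of $A$ escape exponentially. Then $\meas J(f)>0$, and almost every $z\in J(f)$ satisfies $\omega(z)\subset\PP(f)$. If $d\ge3$, then $\meas F(f)<\infty$.
\end{thm}

No assumption is made here on the critical points. If their orbits are simple, the limit set can be identified.

\begin{thm}[Hemke]\label{omega}
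In the situation of Theorem \ref{main}, assume that each critical point escapes, is pre-periodic, or lies in an attracting basin. Then $\omega(z)=O^+(A)\cup\{\infty\}$ for almost every $z\in J(f)$.
\end{thm}

In \cite{hemke} the escaping critical points have to escape exponentially; our proof does not need this.

By a theorem of Elfving \cite{elfving}, a transcendental entire function whose inverse has finitely many singularities, counted with multiplicity, has the form \eqref{f}. (An asymptotic value is counted once for each of its tracts.) This leads to a classification.

\begin{thm}[Hemke]\label{class}
Let $f$ be a transcendental entire function whose inverse has finitely many singularities, counted with multiplicity. Assume that each singular value is pre-periodic or escapes exponentially, and that there is no periodic critical point. Then $f$ fails to be recurrent precisely when every point of $A$ escapes exponentially.
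\end{thm}

Escape alone does not imply non-recurrence: Cui, Huang and Wang \cite{chw} have recently given a recurrent exponential map whose singular value escapes.

Hemke's proof of Theorem \ref{main} follows the method of Rees. It builds nested families of preimages of squares, and in each of four cases it controls their distortion along the orbit of an asymptotic value. We know of no other proof, and \cite{chw} still relies on this construction.

Our starting point is an idea of Bergweiler \cite{berg18}. He showed that certain escaping sets have positive measure by proving that pull-back halves the logarithmic area $|z|^{-2}dx\,dy$, and then summing a geometric series. His theorems require $f$ to be large outside a set of finite logarithmic area, whereas the functions \eqref{f} are bounded in whole sectors. What we add is a weight with non-integrable singularities along the orbits of the asymptotic values. With this weight the halving persists for orbits that return to a bounded region. We never follow an orbit while it shadows that of an asymptotic value, and the argument needs neither squares nor distortion estimates for iterates. It occupies Section 3.

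Section 4 contains the proofs of the three theorems. For the last two, a single statement about densities at escaping points (Lemma \ref{porous}) replaces the coverings and the derivative estimates of \cite[Lemmas 4.3 and 4.5]{hemke}. In Section 5 we recover Hemke's general criterion for meromorphic functions, with his constant. No result of \cite{hemke} is used in the proofs.

\section{Basic tools}

We write $B(z,r)$ for an open disc, $dm$ for Lebesgue measure in integrals, and $\dens(Y,D):=\meas(Y\cap D)/\meas D$. A \emph{sector} is a non-empty set $\{z:|z|>R,\ \alpha<\arg z<\alpha'\}$. A point is \emph{large} if its modulus is large. Periodic points count as pre-periodic. The letters $c$ and $C$ stand for positive constants that may change from line to line.

Besides Koebe's distortion and one-quarter theorems \cite{pomm}, we use three standard facts about a transcendental entire function $f$. See \cite{berg93}, and also \cite{milnor}, whose proofs of (F2) for rational maps apply to entire functions.

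\begin{itemize}
\item[(F1)] If $z\in J(f)$ and $U$ is a neighbourhood of $z$, then no subsequence of $(f^n)$ is uniformly bounded on $U$, and $\bigcup_n f^n(U)$ omits at most one point of $\C$.
\item[(F2)] Parabolic points, Cremer points and attracting periodic points with non-zero multiplier are accumulation points of $\PP(f)$. The boundary of a Siegel disc lies in $\PP(f)$.
\item[(F3)] If $f$ has finitely many singular values, then every orbit in $F(f)$ enters an attracting basin, a parabolic basin or a Siegel disc \cite{el,gk}. In particular it is bounded.
\end{itemize}

The pre-periodic points form a countable set, and images and preimages of null sets under $f$ are null. The next lemma is a version of the classical density point argument that underlies Bock's theorem.

\begin{lem}\label{density}
Let $f$ be transcendental entire and let $Y$ be measurable with $f(Y)\subset Y$. Let $z\in J(f)$ be a density point of $Y$ that is not pre-periodic, and let $p\in\omega(z)\cap\C$.
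\begin{itemize}
\item[(i)] If $p\notin\PP(f)$, then $Y$ has full measure in $\C$.
\item[(ii)] If $p$ is an isolated point of $\PP(f)$, then $\limsup_{r\to0}\dens(Y,B(p,r))=1$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $z_k=f^{n_k}(z)\to p$ with $z_k\ne p$. In case (i), let $U$ be a disc about $p$ that misses $\PP(f)$, and put $\lambda_k(x):=x$ and $x_k:=z_k$. In case (ii), put $U:=B(0,2)\setminus(-2,0]$, $\lambda_k(x):=p+(z_k-p)x$ and $x_k:=1$. For large $k$ the simply connected domain $\lambda_k(U)$ misses $\PP(f)$. So there is a univalent map $\psi_k$ on $U$ with $f^{n_k}\circ\psi_k=\lambda_k$ and $\psi_k(x_k)=z$.

Put $\rho_k:=|\psi_k'(x_k)|$. By Koebe, $\psi_k(U)\supset B(z,c\rho_k)$. The maps $f^{n_k}$ are uniformly bounded on these discs, so $\rho_k\to0$ by (F1). On a compact set $V\subset U$ we have $|\psi_k'|\ge c\rho_k$ and $|\psi_k-z|<C\rho_k$. Since $\psi_k$ maps $V\setminus\lambda_k^{-1}(Y)$ into $B(z,C\rho_k)\setminus Y$, the measure of $V\setminus\lambda_k^{-1}(Y)$ tends to $0$. Exhausting $U$ by such sets gives $\meas(U\setminus\lambda_k^{-1}(Y))\to0$.

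This proves (ii), with $r=2|z_k-p|$. In case (i) it shows that $Y$ has full measure in $U$, and (F1) applies because $p\in J(f)$.
\end{proof}

\section{Non-recurrence}

The hypotheses of the following theorem are modelled on those of \cite[Theorem 3.1]{hemke}. They say that $f$ behaves like an exponential on a set $G$, that the complement of $G$ is thin, and that the orbits of the points of $A$ keep away from this complement. In this section $A$ is any finite set, and $s_m:=f^m(s)$.

\begin{thm}\label{crit}
Let $f$ be meromorphic in $\C$, let $A\subset\C$ be finite and let $G\subset\C$ be a Borel set. Suppose that there are $\ep>0$, $K\ge2$ and $\beta<\tau<1$ with the following properties.
\begin{itemize}
\item[(a)] Each large $z\in G$ is either of \emph{infinite type}, meaning that $|f(z)|\ge\exp(|z|^\ep)$, or of \emph{finite type}, meaning that $|f(z)-s|\le\exp(-|z|^\ep)$ for some $s\in A$. Put $b:=0$ in the first case and $b:=s$ in the second. Then $f-b$ has no zeros or poles in $D_z:=B(z,|z|^{-K})$, and
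\[|z|^{-K}\le\left|\frac{f'(x)}{f(x)-b}\right|\le|z|^K\qquad(x\in D_z).\]
\item[(b)] $\meas(B(z,r)\setminus G)\le Kr|z|^\beta$ for all large $z\in\C$ and all $r\le|z|/K$.
\item[(c)] Each $s\in A$ escapes, and $B(s_m,|s_m|^\tau)\subset G$ for all large $m$.
\end{itemize}
Then the set $T:=\{z:\omega(z)\subset O^+(A)\cup\{\infty\}\}$ satisfies
\[\int_{G\setminus T}\exp(\eta|z|^\ep)\,dm<\infty\qquad\text{whenever}\quad0<\eta<\eta_0:=\min\Big\{1-\beta,\ \frac{\tau-\beta}{1-\tau}\Big\}.\]
In particular, $\meas(G\setminus T)<\infty$ and $\meas T=\infty$.
\end{thm}

\begin{proof}
We first note some consequences of the hypotheses. Covering an annulus by boundedly many of the discs in (b), we get
\begin{equation}\label{ann}
\meas\big(\{t\le|z|\le2t\}\setminus G\big)\le Ct^{1+\beta}\qquad(t\ge1).
\end{equation}
Hence $\meas G=\infty$, and only the bound on the integral needs proof.

Let $z\in G$ be large and let $\ell$ be a branch of $\log(f-b)$ on $D_z$. By (a) we have $|\ell(x)-\ell(z)|\le|z|^K|x-z|<1$, and so
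\begin{equation}\label{lip}
|f(x)-f(z)|\le2|z|^K\,|x-z|\,|f(z)-b|\qquad(x\in D_z).
\end{equation}
Schwarz's lemma gives $|\ell'(x)-\ell'(z)|\le2|z|^{2K}|x-z|$, which is less than $|\ell'(z)|$ on $B(z,|z|^{-4K})$. Thus $\ell$ is injective on this disc, and so is $f=b+e^\ell$. Consequently the discs $B(z,\frac12|z|^{-4K})$ about the large solutions $z\in G$ of an equation $f(z)=u$ are disjoint. Integrating $|x|^{-3}$ over them yields, with $\nu:=8K+3$,
\begin{equation}\label{count}
\sum_{z\in G\text{ large},\ f(z)=u}|z|^{-\nu}\le C\qquad\text{uniformly in }u.
\end{equation}

\emph{The weight.} Fix $\theta\in(\eta,\eta_0)$, and then $\kappa\in(0,\theta)$ with
\begin{equation}\label{kappa}
\kappa+\theta(1-\tau)<\tau-\beta.
\end{equation}
We use three more constants, chosen in this order: a large radius $R$, an integer $N\ge1$ such that $|s_m|>2R$ and the inclusion in (c) holds for all $s\in A$ and $m\ge N$, and a large radius $R'>R$. Put
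\[X:=\{s_m:s\in A,\ m\ge N\}.\]
Then $f(X)\subset X$, so every point of $X$ has a neighbourhood consisting of points of infinite type. In particular $|f(p)|\ge2|p|$ on $X$, whence $\sum_{p\in X}|p|^{-\alpha}<\infty$ for every $\alpha>0$. On $\Omega:=\{|z|\ge1\}$ define
\[\sigma(z):=\frac{|z|}{\dist(z,X\cup\{0\})}\ge1,\qquad h(z):=\frac{|z|^\theta+|z|^\kappa\sigma(z)^{2+\theta}}{|z|^2},\qquad d\mu:=h\,dm.\]
Let $G^*$ consist of the points of infinite type with $|z|>R$ and the points of finite type with $|z|>R'$. Define $\Phi:G^*\to\Omega$ by $\Phi:=f$ at the former and $\Phi:=f^{N+1}$ at the latter. Put $E:=\Omega\setminus G^*$.

\medskip
\emph{Step 1: $\mu(E)<\infty$.} The function $h$ is bounded on bounded subsets of $E$, and $G\setminus G^*$ is bounded. So it suffices to integrate $h$ over $\Omega\setminus G$. Where $\sigma\le4K$ we have $h\le C|z|^{\theta-2}$, and this is integrable over $\Omega\setminus G$ by \eqref{ann}, as $\theta<1-\beta$.

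Now let $z\notin G$ and $\sigma(z)>4K$. The point $p\in X$ nearest to $z$ satisfies $|p|^\tau\le|z-p|\le|p|/(2K)$. Thus $r/2\le|z-p|<r$ for some $r=2^j|p|^\tau\le|p|/K$ with $j\ge1$, and $h(z)\le C|p|^{\kappa+\theta}r^{-2-\theta}$. By (b), the points $z$ belonging to a given pair $(p,j)$ have measure at most $Kr|p|^\beta$. Summing over $j$ and $p$, we find that all these points contribute at most
\[C\sum_{p\in X}|p|^{\kappa+\theta+\beta-\tau(1+\theta)}.\]
The exponent is negative by \eqref{kappa}, so the sum is finite.

\medskip
\emph{Step 2: for $z\in G^*$ with $w:=\Phi(z)\notin X$,}
\begin{equation}\label{key}
h(z)+e^{\eta|z|^\ep}\le|z|^{-\nu-1}\,h(w)\,|\Phi'(z)|^2.
\end{equation}
Let $z$ be of infinite type. We claim that $\sigma(z)\le2|z|^{K+1}\sigma(w)$. This is clear if $D_z$ misses $X$. Otherwise let $p\in X$ be nearest to $z$. Since $f(p)\in X$, \eqref{lip} gives
\[\frac1{\sigma(w)}\le\frac{|f(p)-w|}{|w|}\le2|z|^K|p-z|=\frac{2|z|^{K+1}}{\sigma(z)}.\]
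Hence $h(z)\le|z|^C\sigma(w)^{2+\theta}$, with $C$ independent of $N$. On the other hand $|\Phi'(z)|\ge|z|^{-K}|w|$ and $|w|\ge e^{|z|^\ep}$, so
\[h(w)|\Phi'(z)|^2\ge|z|^{-2K}\big(e^{\theta|z|^\ep}+e^{\kappa|z|^\ep}\sigma(w)^{2+\theta}\big).\]
This gives \eqref{key} if $R$ is large.

Let $z$ be of finite type, with $u:=f(z)$ close to $s\in A$. Here constants may depend on $N$. By \eqref{lip} we have $f(D_z)\subset B(s,3)$, so $D_z$ misses $X$ and $h(z)\le|z|^C$. Put $t:=|w-s_N|=|f^N(u)-s_N|$. The Taylor expansion of $f^N$ at $s$ shows that $t\le C|u-s|$ and $|(f^N)'(u)|\ge t/(2|u-s|)$, whether or not $s$ is a critical point of $f^N$. So (a) gives $t\le Ce^{-|z|^\ep}$ and $|\Phi'(z)|\ge\frac12|z|^{-K}t$. As $h(w)\ge t^{-2-\theta}$, we obtain
\[h(w)|\Phi'(z)|^2\ge\tfrac14|z|^{-2K}t^{-\theta}\ge c|z|^{-2K}e^{\theta|z|^\ep}.\]
This gives \eqref{key} if $R'$ is large.

\medskip
\emph{Step 3: summation.} Fix $w$. By \eqref{count}, the sum of $|z|^{-\nu-1}$ over the $\Phi$-preimages of $w$ of infinite type is at most $C/R$. For those of finite type it is at most $C_N/R'$, because $f^N$ has bounded valence near $A$. We take $R$ and $R'$ so large that both bounds are below $1/4$. A change of variables and \eqref{key} then give, for each Borel set $Y\subset\Omega$,
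\begin{equation}\label{half}
\int_{\Phi^{-1}(Y)}\big(h(z)+e^{\eta|z|^\ep}\big)\,dm
=\int_Y\ \sum_{\Phi(z)=w}\frac{h(z)+e^{\eta|z|^\ep}}{|\Phi'(z)|^2}\,dm(w)\le\frac{\mu(Y)}2.
\end{equation}
In particular $\mu(\Phi^{-n}(Y))\le2^{-n}\mu(Y)$. By Step 1, the set $Z:=\bigcup_{n\ge0}\Phi^{-n}(E)$ of points that eventually leave $G^*$ has $\mu(Z)<\infty$. Since $G^*\cap Z=\Phi^{-1}(Z)$, it follows from \eqref{half} that $e^{\eta|z|^\ep}$ is integrable over $G^*\cap Z$.

It remains to see that almost every $z\in G^*\setminus Z$ lies in $T$. Each compact set $Y\subset\Omega\setminus X$ has finite $\mu$-measure, so by the Borel--Cantelli lemma almost every $\Phi$-orbit visits $Y$ only finitely often. Hence for almost every $z\in G^*\setminus Z$ the sequence $(\Phi^n(z))$ accumulates only in $X\cup\{\infty\}$. Its terms of finite type can then accumulate only at $\infty$. So the iterates of $f$ that are skipped after these terms accumulate only in $O^+(A)$, and $z\in T$.
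\end{proof}

\section{Entire functions}

From now on $f$ is given by \eqref{f}, and $A$ is again its set of finite asymptotic values. Put $g:=Pe^Q/Q'$, so that $f'=Q'g$ and $g'/g=Q'+O(1/z)$. Fix $c_0\in(0,1/4)$ such that $|Q'(x)/Q'(z)-1|\le1/4$ for large $z$ and $x\in B(z,c_0|z|)$. On this disc any branch $L$ of $\log g$ satisfies $|L'/Q'(z)-1|\le1/2$, and therefore
\begin{equation}\label{bilip}
\tfrac12|Q'(z)|\,|x-y|\le|L(x)-L(y)|\le\tfrac32|Q'(z)|\,|x-y|.
\end{equation}
The following asymptotic formula is classical; compare \cite[Lemma 4.1]{hemke}.

\begin{lem}\label{asym}
The set $A$ is finite, and each of its points is the uniform limit of $f$ at infinity in some sector. Moreover, there are $s(z)\in A$ such that
\[f(z)=s(z)+(1+o(1))\,g(z)\qquad(z\to\infty).\]
\end{lem}

\begin{proof}
Let $q$ be the leading coefficient of $Q$. In each of the $d$ angles where $\Re(qz^d)<0$, the derivative $f'$ decays exponentially, uniformly in closed subangles. So $f$ has a limit there. Let $A_0\subset A$ be the set of these limits.

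For large $z$ put $\zeta:=Q(z)$ and $v:=e^{\pm3\pi i/4}$, with the plus sign if $\Im\zeta\ge0$ and the minus sign otherwise. Then $|\zeta+tv|\ge|\zeta|/\sqrt2$ for $t\ge0$. This ray therefore lifts under $Q$ to a curve $\gamma(t)$ from $z$ to $\infty$, which ends in one of the closed subangles. Let $s(z)\in A_0$ be the limit of $f$ along $\gamma$. With $u:=(P/Q')\circ\gamma$ we have
\[f(z)-s(z)=-g(z)\int_0^\infty\frac{u(t)}{u(0)}\,ve^{tv}\,dt.\]
Since $u'/u=O(1/|\zeta|)$, we have $u(t)/u(0)=\exp(O(t/|\zeta|))$. By dominated convergence the integral tends to $-1$ as $z\to\infty$.

Finally, suppose that $f\to a\in\C\setminus A_0$ along a curve tending to $\infty$. Along this curve $g$ accumulates only in the finite set $a-A_0$, so it has a finite non-zero limit. Then $\log g$ converges along the curve, which contradicts \eqref{bilip}. Thus $A=A_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
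Choose $\ep\in(0,1/2)$ such that $|s_{m+1}|\ge\exp(|s_m|^{3\ep})$ for all $s\in A$ and all large $m$. With a large $R_0$, put
\[G:=\big\{z:|z|>R_0,\ \big|\log|g(z)|\big|>2|z|^\ep\big\},\qquad\beta:=1-d+\ep,\qquad\tau:=1-d+2\ep.\]
We check the hypotheses of Theorem \ref{crit} for a large $K$.

(a) On $D_z$ the function $L$ varies by $o(1)$. So for large $z\in G$, Lemma \ref{asym} gives $f-b=(1+o(1))g$ on $D_z$, where $b=0$ if $|g(z)|>1$ and $b=s(z)$ otherwise. (In the second case $s(\cdot)$ is constant on $D_z$, by the continuity of $f$.) Hence $z$ has one of the two types, and $f'/(f-b)=(1+o(1))Q'$.

(b) For $r\le c_0|z|$, the map $L$ sends $B(z,r)\setminus G$ into the intersection of a disc of radius $\frac32r|Q'(z)|$ with the strip $|\Re\xi|\le4|z|^\ep$. By \eqref{bilip}, $\meas(B(z,r)\setminus G)\le Cr|z|^\ep/|Q'(z)|\le Cr|z|^\beta$.

(c) For large $m$ we have $\log|g(s_m)|\ge|s_m|^{3\ep}-1$, while $L$ varies by $O(|s_m|^{2\ep})$ on $B(s_m,|s_m|^\tau)$.

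Thus $\meas(G\setminus T)<\infty$ and $\meas T=\infty$. Every point of $T$ has an unbounded orbit, because the points of $A$ escape. So $T\subset J(f)$ by (F3), and $\meas J(f)>0$. If $d\ge3$, then $\beta<-1$, and \eqref{ann} gives $\meas(\C\setminus G)<\infty$. Hence $\meas F(f)<\infty$.

The set $Y:=\{z\in J(f):\omega(z)\not\subset\PP(f)\}$ satisfies $f(Y)\subset Y$ and misses $T$. If it had positive measure, it would have full measure by Lemma \ref{density}(i). So it is null.
\end{proof}

For the remaining theorems we show that a forward invariant set which is small in some sector has no density points. The preimages of the sector play the role of Hemke's ``channels''. We treat them in the logarithmic coordinate of Eremenko and Lyubich \cite{el}.

\begin{lem}\label{porous}
Let $Y$ be measurable with $f(Y)\subset Y$, and let $\meas(Y\cap\Sigma)<\infty$ for some sector $\Sigma$. Then $\limsup_{t\to0}\dens(Y,B(p,t))<1$ at every escaping point $p$.
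\end{lem}

\begin{proof}
Let $z$ be a point with $|f(z)|$ large, and let $\xi_0$ be a logarithm of $f(z)$. As the singular values are bounded, there is a holomorphic map $\varphi$ on $H:=\{\Re\xi>\Re\xi_0-1\}$ with $f\circ\varphi=\exp$ and $\varphi(\xi_0)=z$. By Lemma \ref{asym}, $\varphi'=(f/f')\circ\varphi=(1+o(1))/Q'(\varphi)$. So
\begin{equation}\label{phi}
|Q'(z)\varphi'-1|\le\tfrac12
\end{equation}
as long as $\varphi$ stays in $B(z,c_0|z|)$. Integrating along segments from $\xi_0$, we see that this is so throughout the convex set $V:=H\cap B(\xi_0,\frac12c_0|zQ'(z)|)$. In particular $\varphi$ is injective on $V$. We draw two conclusions.

First, the branch $\varphi\circ\log$ of $f^{-1}$ maps $B(f(z),|f(z)|/2)$ into $B(z,|z|/2)$.

Second, with $c$ independent of $z$,
\begin{equation}\label{gap}
\dens(\C\setminus Y,B(z,r))\ge c\qquad\text{for}\quad8\pi/|Q'(z)|\le r\le c_0|z|.
\end{equation}
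Indeed, put $\rho:=r|Q'(z)|/2\ge4\pi$. The right half $W$ of $B(\xi_0,\rho)$ lies in $V$, and $\varphi(W)\subset B(z,r)$. The condition $e^\xi\in\Sigma$ selects $O(\rho)$ horizontal strips in $W$, of total measure at least $c\rho^2$. In each strip, the points with $e^\xi\in Y$ have measure at most $\meas(Y\cap\Sigma)/|f(z)|^2$. As $|f(z)|$ is large, $e^\xi\notin Y$ on a subset of $W$ of measure at least $c\rho^2/2$. Its image under $\varphi$ misses $Y$, and \eqref{phi} yields \eqref{gap}.

Now put $p_m:=f^m(p)$, and assume at first that all $p_m$ are so large that the above applies. By the first conclusion, the branch of $f^{-m}$ taking $p_m$ to $p$ is univalent on $B(p_m,|p_m|/2)$. The numbers $t_m:=|p_m|/|(f^m)'(p)|$ satisfy
\[\frac{t_{m+1}}{t_m}=\frac{|f(p_m)|}{|p_mf'(p_m)|}=\frac{1+o(1)}{|p_mQ'(p_m)|}\to0.\]
By Koebe's theorem, for $r\le c_0|p_m|$ this branch maps $B(p_m,r)$ into $B(p,4rt_m/|p_m|)$, with derivative comparable to $t_m/|p_m|$. So \eqref{gap} gives
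\[\dens(\C\setminus Y,B(p,t))\ge c\qquad\text{for}\quad Ct_{m+1}\le t\le4c_0t_m.\]
The gaps between consecutive ranges of $t$ have bounded ratio. Hence the bound holds for all small $t$, with a smaller $c$.

In general we apply this to $p_j$ for a large $j$. Let $k$ be the local degree of $f^j$ at $p$. For small $t$ the set $f^j(B(p,t)\setminus Y)$ contains $B(p_j,ct^k)\setminus Y$, and $|(f^j)'|\le Ct^{k-1}$ on $B(p,t)$. Therefore $\meas(B(p,t)\setminus Y)\ge ct^2$.
\end{proof}

\begin{lem}\label{null}
Assume that each singular value escapes, is pre-periodic, or lies in an attracting basin.
\begin{itemize}
\item[(i)] If $z\in J(f)$ is not pre-periodic and $\omega(z)$ contains a pre-periodic point, then $\omega(z)\not\subset\PP(f)$.
\item[(ii)] If $Y\subset J(f)$ is as in Lemma \ref{porous}, then $\meas Y=0$.
\item[(iii)] $A\subset\omega(z)$ for almost every $z\in J(f)$.
\end{itemize}
\end{lem}

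\begin{proof}
The finite accumulation points of $\PP(f)$ are attracting periodic points. So a point of $\PP(f)\cap J(f)$ is isolated in $\PP(f)$, and it escapes or is pre-periodic.

(i) We argue as in \cite{hemke}. The set $\omega(z)$ contains a periodic point $p\in J(f)$, which is repelling by (F2). For a suitable $C$ and all small $r$, each visit of an orbit to $B(p,r)\setminus\{p\}$ is followed by a visit to the annulus $r\le|x-p|\le Cr$. So $\omega(z)$ meets this annulus, which misses $\PP(f)$ when $r$ is small.

(ii) Otherwise $Y$ contains a density point $z$ that is not pre-periodic. By Lemma \ref{porous}, $z$ does not escape, so there is $p\in\omega(z)\cap\C$. As $Y$ does not have full measure, Lemma \ref{density}(i) gives $\omega(z)\subset\PP(f)$. By (i), $p$ is not pre-periodic. So $p$ escapes and is isolated in $\PP(f)$. Now Lemma \ref{density}(ii) contradicts Lemma \ref{porous}.

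(iii) Let $a\in A$ and $j\ge1$. The points of $J(f)$ whose orbits avoid $B(a,1/j)$ form a forward invariant set, which misses a sector by Lemma \ref{asym}. This set is null by (ii). If $z\in J(f)$ and $a\notin\omega(z)$, then an iterate of $z$ lies in one of these countably many null sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{omega}]
Let $G$ and $T$ be as in the proof of Theorem \ref{main}. The set $J(f)\setminus T$ is forward invariant and meets $G$ in a set of finite measure. Since $G$ contains a sector, $J(f)\setminus T$ is null by Lemma \ref{null}(ii). This gives one inclusion. The other follows from Lemma \ref{null}(iii), because $\omega(z)$ is closed and forward invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
By Elfving's theorem, $f$ has the form \eqref{f}. If every point of $A$ escapes exponentially, then $T\setminus O^+(A)$ contains a compact set of positive measure. No point of this set returns to it infinitely often, so $f$ is not recurrent.

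Otherwise some point of $A$ is pre-periodic. As $\PP(f)$ has no finite accumulation point and no critical point is periodic, (F2) and (F3) give $J(f)=\C$. By Lemma \ref{null}(iii) and (i), $\omega(z)\not\subset\PP(f)$ for almost every $z$. Let $\meas E>0$, and let $Y$ be the set of points $z$ with $f^n(z)\notin E$ for all $n\ge0$. Then $f(Y)\subset Y$ and $Y$ misses $E$, so $Y$ is null by Lemma \ref{density}(i). Its iterated preimages are null as well. Hence almost every orbit visits $E$ infinitely often, and it does so at distinct points unless it is pre-periodic. Thus $f$ is recurrent.
\end{proof}

\section{Other applications}

Hemke applies his criterion \cite[Theorem 3.1]{hemke} also to other entire and meromorphic functions. We show that the criterion itself follows from Theorem \ref{crit}. As in its original proof, it is understood that $\tau<1$.

\begin{cor}
Let $f$ be meromorphic, $A\subset\C$ finite and $G_0\subset\C$. Let $\ep>0$, $B>1$, $\beta<\tau<1$ and $\delta_1,\delta_2$ be real constants with the following properties.
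\begin{itemize}
\item[(a$'$)] Each $z\in G_0$ is of finite or infinite type, and $|z|^{\delta_1}\le|f'(z)/(f(z)-b)|\le|z|^{\delta_2}$, with $b$ as in (a).
\item[(b$'$)] $\meas D\le B\diam(D)\sup_{z\in D}|z|^\beta$ for each measurable set $D$ on which $\dist(z,\C\setminus G_0)\le2|z|^{-\delta_1}$.
\item[(c$'$)] Each $s\in A$ escapes, and $B(s_m,2|s_m|^\tau)\subset G_0$ for all large $m$.
\end{itemize}
Put $G:=\{z\ne0:\dist(z,\C\setminus G_0)>|z|^{-\delta_1}\}$ and $\eta:=(\tau-\beta)/\max\{1,2-2\tau\}$. Then $\meas T>0$. If $S\subset G$ is a square with $M:=\inf_{z\in S}|z|$ sufficiently large and $\diam S\ge M^{-\delta_2}$, then
\[\dens(T,S)\ge1-\exp(-\eta M^\ep).\]
\end{cor}

\begin{proof}
Far from the origin, the type and the value $b$ are constant on connected subsets of $G_0$. So $G_0$ contains no punctured neighbourhood of $\infty$; otherwise $f$ would be rational, which (a$'$) excludes. Apply (b$'$) to discs of radius $c\min\{|x|^{-\delta_1},|x|\}$ about large points $x\notin G_0$. Since $\beta<1$, this gives $-\delta_1\le\beta<\tau$.

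For large $K$, conditions (a), (b) and (c) for $G$ now follow from (a$'$), from (b$'$) with $D=B(z,r)\setminus G$, and from (c$'$), respectively. We have $\eta<\eta_0$; choose $\eta'$ between them. Theorem \ref{crit} gives $\meas T>0$ and $\meas(S\setminus T)\le C\exp(-\eta'M^\ep)$. As $\meas S\ge M^{-2\delta_2}/2$, the claim follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{berg93} W. Bergweiler, Iteration of meromorphic functions, \emph{Bull. Amer. Math. Soc.} 29 (1993), 151--188.
\bibitem{berg18} W. Bergweiler, Lebesgue measure of Julia sets and escaping sets of certain entire functions, \emph{Fund. Math.} 242 (2018), 281--301.
\bibitem{bock} H. Bock, On the dynamics of entire functions on the Julia set, \emph{Results Math.} 30 (1996), 16--20.
\bibitem{chw} W. Cui, J. Huang and J. Wang, Dynamical (non-)recurrence of escaping exponential maps, arXiv:2609.03610.
\bibitem{elfving} G. Elfving, \"Uber eine Klasse von Riemannschen Fl\"achen und ihre Uniformisierung, \emph{Acta Soc. Sci. Fenn.} (N.S.) 2 (1934), no.~3.
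\bibitem{el} A. Eremenko and M. Lyubich, Dynamical properties of some classes of entire functions, \emph{Ann. Inst. Fourier} 42 (1992), 989--1020.
\bibitem{gk} L. Goldberg and L. Keen, A finiteness theorem for a dynamical class of entire functions, \emph{Ergodic Theory Dynam. Systems} 6 (1986), 183--192.
\bibitem{hemke} J.-M. Hemke, Recurrence of entire transcendental functions with simple post-singular sets, \emph{Fund. Math.} 187 (2005), 255--289. Numbering refers to arXiv:math/0412448.
\bibitem{lyubich} M. Lyubich, Measurable dynamics of the exponential, \emph{Siberian Math. J.} 28 (1987), 780--793.
\bibitem{milnor} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton University Press, 2006.
\bibitem{pomm} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.
\bibitem{rees} M. Rees, The exponential map is not recurrent, \emph{Math. Z.} 191 (1986), 593--598.
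\bibitem{uz} M. Urba\'nski and A. Zdunik, Geometry and ergodic theory of non-hyperbolic exponential maps, \emph{Trans. Amer. Math. Soc.} 359 (2007), 3973--3997.
\end{thebibliography}
\end{document}
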